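\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Centrally symmetric and balanced triangulations of $\Sp^i\times\Sp^{d-i-1}$ with $4d+o(d)$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zheng found a $4d$-vertex triangulation of $\Sp^2\times\Sp^{d-3}$ that is both balanced and centrally symmetric, and they asked for small balanced triangulations of the other sphere products. We construct a balanced and centrally symmetric triangulation of $\Sp^i\times\Sp^{d-i-1}$ with at most $4d+14\,i\,d^{1-1/i}$ vertices for all $2\le i\le d-2$. We also show that every balanced and centrally symmetric triangulation of this manifold has at least $4d$ vertices. Hence the minimum is $(4+o(1))d$ for each fixed $i$, and more generally for $i\le \log d/\log\log d$. The triangulation is dual to the boundary of an orthogonal polytope built from a graph of large girth.
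\end{abstract}

\section{Introduction}

A basic measure of the complexity of a manifold is the number of vertices needed to triangulate it. How much does this number grow if the triangulation has to be symmetric, or to admit a coloring with few colors? How does the growth depend on the topology?

Products of two spheres are natural test cases. Brehm and K\"uhnel \cite{BK} proved that a combinatorial triangulation of $\Sp^i\times\Sp^{d-i-1}$ with $1\le i\le (d-1)/2$ needs at least $2d-i+2$ vertices. Klee and Novik \cite{KN1} gave a centrally symmetric one with $2d+2$ vertices, a number that does not depend on $i$.

Less is known about \emph{balanced} triangulations, those of dimension $d-1$ whose graph can be colored with $d$ colors. Klee and Novik \cite{KN2} showed that a balanced closed $(d-1)$-manifold other than a homology sphere has at least $3d$ vertices. They triangulated $\Sp^1\times\Sp^{d-2}$ with $3d$ vertices for odd $d$ and with $3d+2$ vertices for even $d$, and Zheng \cite{Zheng} proved that these numbers are optimal. Wang and Zheng \cite{WZ} then constructed a balanced triangulation of $\Sp^2\times\Sp^{d-3}$ with $4d$ vertices, which is also centrally symmetric. They posed two problems: to find small balanced triangulations of all sphere products, and to determine the sharp lower bound. Computer searches have concentrated on surfaces and $3$-manifolds \cite{Venturello}. For general $i$, the best published bound that we know comes from the staircase product of two cross-polytope boundaries. This product is balanced \cite[Proposition 3.2]{JW} and has $4(i+1)(d-i)$ vertices, which is about $4(i+1)d$ when $i$ is fixed.

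We show that the coefficient $4$ of Wang and Zheng works for every fixed $i$, and that it is optimal in the presence of central symmetry. Let $\mu(i,d)$ be the least number of vertices in a triangulation of $\Sp^i\times\Sp^{d-i-1}$ that is both balanced and centrally symmetric. Our main result, Theorem \ref{thm:main}, states that
\[
4d\;\le\;\mu(i,d)\;\le\;4d+14\,i\,d^{1-1/i}\qquad\text{for all } 2\le i\le d-2 .
\]
Thus $\mu(i,d)=(4+o(1))d$ uniformly for $2\le i\le\log d/\log\log d$. In this range the problems of Wang and Zheng are solved asymptotically in the centrally symmetric case, and up to a factor $4/3+o(1)$ in general. For $i=2$ their construction is smaller than ours, and our lower bound shows that $\mu(2,d)=4d$. We do not determine whether the coefficient can be lowered to $3$ when symmetry is dropped. Our method gives no linear bound when $i$ is much larger than $\log d$.

We obtain the triangulation by dualizing the boundary of a union of axis-parallel boxes in $\R^d$, whose facets are colored by their normal directions. Such colorings appear in dimension three in the work of Eppstein and Mumford \cite{EM}. The local theory that we need in higher dimensions is due to Richter \cite{Richter}. The new ingredient is a way for many coordinates to share a few auxiliary facets. The pattern of sharing is a graph, and the dual complex triangulates the boundary as soon as this graph has no cycle of length at most $i$.

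Section 2 fixes terminology and recalls two facts from PL topology. Section 3 gives a criterion for an orthogonal polytope to yield a balanced triangulation. Section 4 contains the construction, the lower bound and some open problems.

\section{Preliminaries}

All simplicial complexes are finite, and we write $[m]=\{1,\dots,m\}$. The join of two complexes is denoted by $\Delta*\Gamma$. A $(d-1)$-dimensional complex $\Delta$ is \emph{balanced} if its vertices can be partitioned into \emph{color classes} $V_1,\dots,V_d$ so that no edge lies within one class. It is \emph{centrally symmetric}, or \emph{cs}, if it has a simplicial involution that maps no non-empty face to itself. We do not require the involution to preserve the colors.

A complex is a \emph{triangulation} of a manifold $M$ if its underlying space is homeomorphic to $M$. If $M$ is a closed PL manifold and the homeomorphism is PL, the triangulation is \emph{combinatorial}. In any triangulation of a closed $(d-1)$-manifold, the link of a non-empty face $\tau$ has the homology of $\Sp^{d-1-|\tau|}$. We write $\D^k$ for the PL $k$-ball.

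We write $X\searrow Y$ if the compact polyhedron $X$ collapses to $Y$, and call $X$ \emph{collapsible} if it collapses to a point. The following facts are from the theory of regular neighborhoods; see \cite[Chapter 3]{RS}.

\begin{lemma}\label{lm:PL}\leavevmode
\begin{enumerate}
\item A collapsible compact PL manifold is a PL ball.
\item Let $N_1,N_2\subseteq\R^d$ be compact PL $d$-manifolds, and let $X$ be a compact polyhedron in the interior of both. If $N_1\searrow X$ and $N_2\searrow X$, then $N_1$ and $N_2$ are PL homeomorphic.
\end{enumerate}
\end{lemma}

A \emph{cubical set} is a finite union of cells, of any dimensions, of the subdivision of $\R^d$ into unit cubes with integer vertices. We will collapse cubical sets one coordinate at a time.

\begin{lemma}\label{lm:push}
Let $X$ be a cubical set, let $k\in[d]$ and let $c\in\Z$. Suppose that each $x\in X$ with $x_k>c$ stays in $X$ when $x_k$ is decreased to any value in $[c,x_k]$. Then $X\searrow X\cap\{x_k\le c\}$. The same holds with the direction of $x_k$ reversed.
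\end{lemma}

\begin{proof}
Suppose that the maximum $t$ of $x_k$ on $X$ exceeds $c$. Then $X$ is obtained from $X\cap\{x_k\le t-1\}$ by attaching a prism $Q\times[t-1,t]$ along $Q\times\{t-1\}$, where $Q$ is the top slice of $X$. Collapse the prism onto its base and repeat.
\end{proof}

\section{Balanced triangulations from orthogonal polytopes}

In this section a \emph{half-space} is a set $\{x_k\ge c\}$ or $\{x_k\le c\}$ in $\R^d$ with $c\in\Z$. We say that its bounding hyperplane has \emph{direction} $k$. A \emph{formula} is an expression built from half-spaces by binary unions and intersections. We use the same letter for a formula and for the set that it describes. A formula is \emph{read-once} if no bounding hyperplane occurs in it twice. The \emph{dual} $\phi^*$ of a formula $\phi$ is obtained by exchanging $\cup$ with $\cap$ and replacing each half-space by the opposite closed half-space.

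\begin{definition}\label{def:facet}
Let $H$ be a hyperplane occurring in a read-once formula. We define its \emph{facet} $F_H$ recursively. If the formula is a single half-space, then $F_H=H$. If $H$ occurs in $\phi$, then
\[
F_H(\phi\cap\psi)=F_H(\phi)\cap\psi,\qquad F_H(\phi\cup\psi)=F_H(\phi)\cap\psi^* .
\]
For a non-empty set $\sigma$ of hyperplanes of the formula, let $F_\sigma=\bigcap_{H\in\sigma}F_H$.
\end{definition}

It follows by induction that $F_H(\phi^*)=F_H(\phi)\subseteq H\cap\phi$. Bounded sets described by read-once formulas are examples of the generic orthotopes of \cite{Richter}. The next lemma is a PL form of Richter's description of their local structure, and we include a proof.

\begin{lemma}\label{lm:corners}
Let $\Omega\subseteq\R^d$ be a non-empty bounded set described by a read-once formula. Then $\Omega$ is a compact PL $d$-manifold with boundary $\bigcup_HF_H$. Each non-empty $F_\sigma$ is a compact PL manifold of dimension $d-|\sigma|$ with boundary $\bigcup_{H\notin\sigma}F_{\sigma\cup\{H\}}$.
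\end{lemma}

\begin{proof}
The statement is local, so fix a point and translate it to the origin. Call a formula $\psi$ \emph{constant} if, near the origin, one of $\psi,\psi^*$ is the whole space, while the other one and all facets of $\psi$ are empty. A half-space whose boundary misses the origin is constant. By Definition \ref{def:facet}, the union or intersection of a formula $\phi$ with a constant formula is either constant, or agrees with $\phi$ near the origin together with its dual and its facets. There is nothing to prove if the whole formula is constant. So we may assume that all its hyperplanes pass through the origin. They are distinct, so we may take them to be $\{x_k=0\}$ for $k\in[r]$ and ignore the other coordinates.

We claim that for such a formula $\phi$ there is a PL homeomorphism $x\mapsto t$ of $\R^r$ that fixes the origin and maps $\phi$, $\phi^*$ and $F_{\{x_k=0\}}$ onto
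\[
\{\min t\ge0\},\qquad\{\min t\le0\},\qquad\{t_k=\min t=0\},
\]
respectively. This is clear for one half-space. If it holds for two formulas in disjoint sets of coordinates, then the product of the two homeomorphisms works for their intersection. If it holds for $\phi$, then it holds for $\phi^*$: compose with the PL involution
\[
t\longmapsto t-2(\min t)\,(1,\dots,1),
\]
which changes the sign of $\min t$ and fixes $\{\min t=0\}$ pointwise. Since $\phi\cup\psi=(\phi^*\cap\psi^*)^*$, the claim follows by induction on $r$. Thus $\Omega$ and its facets are locally PL homeomorphic to $\R_{\ge0}^r\times\R^{d-r}$ and its facets, which proves the lemma.
\end{proof}

The \emph{nerve} of $\Omega$ is the simplicial complex whose non-empty faces are the sets $\sigma$ with $F_\sigma\ne\emptyset$.

\begin{proposition}\label{prop:criterion}
Let $\Omega$ be as in Lemma \ref{lm:corners}, and assume that every $F_\sigma$ is empty or collapsible. Then the nerve of $\Omega$ is a balanced combinatorial triangulation of $\partial\Omega$.
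\end{proposition}

\begin{proof}
By Lemmas \ref{lm:corners} and \ref{lm:PL}(1), each non-empty $F_\sigma$ is a PL ball of dimension $d-|\sigma|$. Its interior consists of the points that lie in exactly the facets indexed by $\sigma$, and its boundary is a union of smaller balls of the same kind. Hence these balls form a regular PL cell decomposition of $\partial\Omega$. Its face poset is opposite to the poset of non-empty faces of the nerve. The two complexes therefore have isomorphic barycentric subdivisions, and the nerve is PL homeomorphic to $\partial\Omega$.

Color each hyperplane by its direction. Distinct parallel hyperplanes are disjoint, so this is a proper coloring of the nerve with $d$ colors.
\end{proof}

\section{A cs and balanced triangulation of $\Sp^i\times\Sp^{d-i-1}$}

Let $n=d-i-1$. The product of a cubical shell in $\R^{i+1}$ with the cube $[-1,1]^n$ is a copy of $\Sp^i\times\D^{n+1}$, so its boundary is $\Sp^i\times\Sp^n$. Proposition \ref{prop:criterion} does not apply to it, because each facet of the cube $[-1,1]^n$ extends over the whole shell. We split each of these facets in two by pushing it outward over one hemisphere of the shell. This gives four facets in each direction of the cube, and it creates new facets along the equators. To keep the number of new facets small, we use only $m$ hemispheres, with $m$ much smaller than $n$. Each coordinate of the cube uses two of them, so the coordinates are the edges of a graph on the set of hemispheres.

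\subsection{Hemispheres in a cubical shell}

Fix $i\ge0$ and $m\ge1$. For $z=(z_0,\dots,z_i)\in\R^{i+1}$, let $|z|=\max_s|z_s|$. The \emph{shell} is
\[
A=\{z\in\R^{i+1}: m+1\le|z|\le m+2\}.
\]
It is PL homeomorphic to $\Sp^i\times\D^1$. Throughout, $\eps$ denotes a sign. The \emph{inner sides} of $A$ are the sets $\{\eps z_s=|z|=m+1\}$, and the \emph{outer sides} are the sets $\{\eps z_s=|z|=m+2\}$.

For $u\in[m]$ we define read-once formulas $Q^\eps_{u,s}$ in the coordinates $z_s,\dots,z_i$ by
\begin{equation}\label{eq:Q}
Q^\eps_{u,i}=\{\eps z_i\ge u\},\qquad
Q^\eps_{u,s}=\{\eps z_s\ge u\}\cup\big(\{\eps z_s\ge-u\}\cap Q^\eps_{u,s+1}\big)\quad\text{for }s<i.
\end{equation}

\begin{definition}
For $u\in[m]$, the \emph{hemispheres} and the \emph{walls} of index $u$ are
\begin{align*}
P_u^\eps&=A\cap Q^\eps_{u,0},\\
W^\eps_{u,s}&=A\cap\{z_s=\eps u\}\cap\{|z_t|\le u\text{ for all }t<s\}\cap Q^{-\eps}_{u,s+1}\qquad(0\le s<i).
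\end{align*}
\end{definition}

A generic point $z\in A$ lies in $P_u^\eps$ exactly when the first coordinate of $z$ of absolute value greater than $u$ has sign $\eps$. As $u$ runs from $1$ to $m$, this sign changes at most $i$ times. So the hemispheres give a rectilinear model of the sign vectors with at most $i$ switches used by Klee and Novik \cite{KN1}. Directly from \eqref{eq:Q},
\begin{equation}\label{eq:basic}
W^\eps_{u,s}\subseteq P_u^+\cap P_u^-,\qquad -P_u^\eps=P_u^{-\eps},\qquad -W^\eps_{u,s}=W^{-\eps}_{u,s}.
\end{equation}

\begin{lemma}\label{lm:base}
Let $\mathcal F$ be a non-empty family of hemispheres, walls and sides of $A$ that does not contain both $P_u^+$ and $P_u^-$ for any $u$. Then $Z=\bigcap\mathcal F$ is empty or collapsible.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the shell consists of two disjoint intervals, and each member of $\mathcal F$ is one of these intervals or an endpoint. So let $i\ge1$. By \eqref{eq:basic}, we may discard from $\mathcal F$ every hemisphere that has the same index as a wall in $\mathcal F$. Write $z=(z_0,z')$, and let $A'$ be the shell in the coordinates $z'$. For an integer $c$ with $|c|\le m+2$, let $Z_c=\{z':(c,z')\in Z\}$.

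If $|c|\ge m+1$, then the slice of each member of $\mathcal F$ at $z_0=c$ is a box or is empty. Hence the same is true of $Z_c$. If $|c|\le m$, then the slice of $A$ is $A'$, and the non-empty slices of the members are as follows.
\begin{itemize}
\item $P_u^\eps$ gives all of $A'$ if $\eps c\ge u$, and gives the hemisphere of $A'$ with index $u$ and sign $\eps$ if $-u\le\eps c<u$.
\item $W^\eps_{u,0}$ gives the hemisphere of $A'$ with index $u$ and sign $-\eps$ if $c=\eps u$.
\item $W^\eps_{u,s}$ with $s\ge1$ gives a wall of $A'$ if $|c|\le u$.
\item A side orthogonal to a coordinate $z_s$ with $s\ge1$ gives a side of $A'$.
\end{itemize}
No two opposite hemispheres arise, because of the discarding above. By the inductive hypothesis we conclude:
\begin{itemize}
\item[$(*)$] $Z_c$ is empty or collapsible, unless $|c|\le m$ and every member of $\mathcal F$ is a hemisphere $P_u^\eps$ with $\eps c\ge u$.
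\end{itemize}

If $\mathcal F$ contains a wall or side orthogonal to $z_0$, then $Z$ lies in a single slice, and $(*)$ applies. Assume that it does not. Then each wall or side in $\mathcal F$ is the product of a symmetric interval in $z_0$ with a subset of $A'$. If $\mathcal F$ contains no hemisphere, then $Z$ is the product of an interval with $Z_0$, and $(*)$ applies again.

In the remaining case, consider the hemisphere of smallest index in $\mathcal F$. Replacing $z$ by $-z$ if necessary, we may assume that it is $P_{u_0}^+$. Let $c$ be the smallest of the following numbers: $m+2$; the number $m+1$, if $\mathcal F$ contains an inner side; and the indices of the walls and negative hemispheres in $\mathcal F$. Then $c\ge1$ and $Z\subseteq\{-u_0\le z_0\le c\}$.

We claim that a point of $Z$ stays in $Z$ when $z_0$ is increased up to $c$. It stays in $A$ because $z_0\ge-m$. It stays in the positive hemispheres by \eqref{eq:Q}, and in the walls and sides by the choice of $c$. A negative hemisphere $P_u^-\in\mathcal F$ has $u>u_0$ and $u\ge c$. On the range $-u_0\le z_0\le c$, the condition $Q^-_{u,0}$ therefore reduces to $Q^-_{u,1}$, which does not involve $z_0$. This proves the claim.

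By Lemma \ref{lm:push}, $Z\searrow\{c\}\times Z_c$. Since $c\ge1$, the exception in $(*)$ could only occur if all members of $\mathcal F$ were positive hemispheres. But then $c=m+2$. Hence $Z$ is empty or collapsible.
\end{proof}

\subsection{Main construction}

Let $i\ge1$. Let $G$ be a simple graph with vertex set $[m]$, with a set $E$ of $n\ge1$ edges, and with no isolated vertices. Put $d=n+i+1$. We write the points of $\R^d$ as $(z,y)$, where $z\in\R^{i+1}$ and $y\in\R^E$. Each edge $e$ has two \emph{ends}, one at each of its vertices. Call them $a$ and $\bar a$ in either order, and set $y_a=y_e$ and $y_{\bar a}=-y_e$. For a vertex $u$, let
\[
\eta_u(y)=\max\{y_a: a\text{ is an end at }u\}.
\]

\begin{definition}\label{def:Omega}
Let $\Omega$ be the set of all $(z,y)\in A\times[-2,2]^E$ such that, for every $u\in[m]$,
\[
z\in P_u^+\quad\text{or}\quad\eta_u(y)\le1 .
\]
We describe $\Omega$ by the formula
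\[
\bigcap_{s,\eps}\{\eps z_s\le m+2\}\ \cap\ \bigcup_{s,\eps}\{\eps z_s\ge m+1\}\ \cap\ \bigcap_a\{y_a\le2\}\ \cap\ \bigcap_{u}\Big(Q^+_{u,0}\cup\bigcap_{a\text{ at }u}\{y_a\le1\}\Big).
\]
This formula is read-once. We denote the nerve of $\Omega$ by $\Delta(G,i)$.
\end{definition}

\begin{lemma}\label{lm:facets}
The facets of the hyperplanes $\{z_i=u\}$, $u\in[m]$, are empty. For each other hyperplane $H$ of the formula, $F_H$ is the set of $(z,y)\in\Omega$ such that $z\in Z_H$ and $y$ satisfies the condition in the following table.
\[
\begin{array}{l|l|l}
H & Z_H & \text{condition on }y\\ \hline
z_s=\eps(m+1) & \text{the inner side in }H & \text{none}\\
z_s=\eps(m+2) & \text{the outer side in }H & \text{none}\\
z_s=\eps u\quad(s<i,\ u\in[m]) & W^\eps_{u,s} & \eta_u(y)\ge1\\
y_a=1\quad(a\text{ at }u) & P_u^- & y_a=1\text{ and }\eta_u(y)\le1\\
y_a=2\quad(a\text{ at }u) & P_u^+ & y_a=2
\end{array}
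\]
\end{lemma}

\begin{proof}
Dualizing \eqref{eq:Q} shows that the sets $(Q^+_{u,s})^*$ satisfy the same recursion as the sets $Q^-_{u,s}$, with the initial set $\{z_i\le u\}$ in place of $\{z_i\le-u\}$. Hence $(Q^+_{u,s})^*$ and $Q^-_{u,s}$ agree at every point where $\max_{t\ge s}|z_t|>u$. In particular, $A\cap(Q^+_{u,0})^*=P_u^-$. The first, second and fourth rows now follow from Definition \ref{def:facet}. So does the fifth, since $y_a=2$ forces $z\in P_u^+$ on $\Omega$.

For $H=\{z_s=\eps u\}$ with $s<i$, Definition \ref{def:facet} shows that $F_H(Q^+_{u,0})$ consists of the points of $H$ with $|z_t|\le u$ for all $t<s$ that lie in $(Q^+_{u,s+1})^*$ if $\eps=+$, and in $Q^+_{u,s+1}$ if $\eps=-$. If such a point is in $A$, then $\max_{t>s}|z_t|>u$. Therefore $A\cap F_H(Q^+_{u,0})=W^\eps_{u,s}$. The dual of $\bigcap_{a\text{ at }u}\{y_a\le1\}$ is $\{\eta_u\ge1\}$, which gives the third row. Finally, for $H=\{z_i=u\}$ every point of $F_H(Q^+_{u,0})$ has $|z|\le u$, so it lies outside $A$.
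\end{proof}

Let $\mathcal H$ be the set of hyperplanes in the table. It has
\[
4(i+1)+2im+4n=4d+2im
\]
elements. We say that $\{y_a=1\}$ and $\{y_a=2\}$ are \emph{based} at the vertex of the end $a$, and have \emph{height} $1$ and $2$, respectively.

Call a non-empty set $\sigma\subseteq\mathcal H$ \emph{admissible} if it has at most one hyperplane of each direction, and no two hyperplanes of different heights based at the same vertex. By Lemma \ref{lm:facets}, $F_\sigma=\emptyset$ if $\sigma$ is not admissible. For admissible $\sigma$ we define:
\begin{itemize}
\item $Z_\sigma=\bigcap_{H\in\sigma}Z_H$;
\item $E_\sigma$, the set of edges $e$ such that $\sigma$ has no hyperplane of direction $y_e$;
\item $U_\sigma$, the set of vertices $u\in[m]$ such that $\sigma$ contains a hyperplane of the form $\{z_s=\pm u\}$ but no hyperplane based at $u$.
\end{itemize}
The hyperplanes $\{z_s=\pm u\}$ in $\mathcal H$ have only $i$ different directions, so
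\begin{equation}\label{eq:U}
|U_\sigma|\le i .
\end{equation}
For $E'\subseteq E$ and $U\subseteq[m]$, let $Y(E',U)$ be the set of all $y\in[-1,1]^{E'}$ with the following property: for each $u\in U$, some edge of $E'$ has an end $a$ at $u$ with $y_a=1$.

\begin{lemma}\label{lm:product}
We have $\Omega\searrow A\times[-1,1]^E$. For each admissible $\sigma$, the set $F_\sigma$ collapses to a copy of $Z_\sigma\times Y(E_\sigma,U_\sigma)$. In particular, $F_\sigma$ is empty if and only if this product is empty.
\end{lemma}

\begin{proof}
Let $a$ be an end at $u$ of an edge in $E_\sigma$, and take a point of $F_\sigma$ with $y_a>1$. Decrease $y_a$ towards $1$. This does not increase $\eta_u$, and it keeps $\eta_u\ge1$. Meanwhile $y_{\bar a}\le-1$ throughout, so the conditions at the other vertex of the edge are unaffected. Hence the point stays in $F_\sigma$. Applying Lemma \ref{lm:push} to all these ends in turn gives
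\[
F_\sigma\searrow F':=F_\sigma\cap\{|y_e|\le1\text{ for all }e\in E_\sigma\}.
\]
The same argument for all ends gives $\Omega\searrow A\times[-1,1]^E$.

On $F'$ the coordinates $y_e$ with $e\notin E_\sigma$ are fixed by $\sigma$. Consider any point $(z,y)$ with these fixed values, with $z\in Z_\sigma$, and with $|y_e|\le1$ for $e\in E_\sigma$. We determine when it lies in $F'$.

We have $\eta_u(y)>1$ only if $\sigma$ has a hyperplane of height $2$ based at $u$, and in that case $z\in Z_\sigma\subseteq P_u^+$. Thus the point lies in $\Omega$. By admissibility it also satisfies the conditions in the fourth row of the table. It remains to consider the conditions $\eta_u(y)\ge1$ from the third row. Such a condition holds automatically if $\sigma$ has a hyperplane based at $u$. Otherwise $u\in U_\sigma$, and every end $b$ at $u$ of an edge outside $E_\sigma$ has $y_b\le-1$. The condition then says that $y_a=1$ for some end $a$ at $u$ of an edge in $E_\sigma$. Hence $F'$ is a copy of $Z_\sigma\times Y(E_\sigma,U_\sigma)$.
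\end{proof}

The cycles of $G$ enter only through the next lemma.

\begin{lemma}\label{lm:forest}
If $U$ induces a forest in $G$, then $Y(E',U)$ is empty or collapsible for every $E'\subseteq E$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. If $U=\emptyset$, the set is a cube. Let $U\ne\emptyset$.

Suppose that some $e\in E'$ has exactly one vertex $u$ in $U$, and let $a$ be its end at $u$. A point of $Y(E',U)$ stays in this set when $y_a$ is increased up to $1$. By Lemma \ref{lm:push}, the set collapses to its slice $y_a=1$. This slice is a copy of $Y(E'\setminus\{e\},U\setminus\{u\})$, so the inductive hypothesis applies.

Otherwise, every edge of $E'$ that meets $U$ has both vertices in $U$. The equations $y_a=1$ and $y_{\bar a}=1$ are incompatible, so a point of $Y(E',U)$ would assign distinct such edges to the vertices of $U$. But a forest on $U$ has fewer than $|U|$ edges. Hence $Y(E',U)=\emptyset$.
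\end{proof}

\begin{theorem}\label{thm:construction}
If $G$ has no cycle of length at most $i$, then $\Delta(G,i)$ is a cs and balanced combinatorial triangulation of $\Sp^i\times\Sp^{d-i-1}$ with $4d+2im$ vertices.
\end{theorem}

\begin{proof}
Let $\sigma$ be admissible. The sets $Z_H$ with $H\in\sigma$ do not include two opposite hemispheres, so $Z_\sigma$ is empty or collapsible by Lemma \ref{lm:base}. By \eqref{eq:U} and the hypothesis on $G$, the set $U_\sigma$ induces a forest. So $Y(E_\sigma,U_\sigma)$ is empty or collapsible by Lemma \ref{lm:forest}. A product of collapsible polyhedra is collapsible, and hence Lemma \ref{lm:product} shows that $F_\sigma$ is empty or collapsible. By Proposition \ref{prop:criterion}, $\Delta(G,i)$ is a balanced combinatorial triangulation of $\partial\Omega$.

Next we identify this boundary. The manifold $N=A\times[-1,1]^E$ is PL homeomorphic to $\Sp^i\times\D^{n+1}$, so it collapses to a core sphere in its interior. Since $\Omega\searrow N$, the manifold $\Omega$ collapses to the same sphere. By Lemma \ref{lm:PL}(2), $\Omega$ is PL homeomorphic to $N$. Thus $\partial\Omega$ is PL homeomorphic to $\Sp^i\times\Sp^n$, and $n=d-i-1$.

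By Lemma \ref{lm:product}, the non-empty faces of $\Delta(G,i)$ are the admissible sets $\sigma$ for which
\begin{equation}\label{eq:faces}
Z_\sigma\ne\emptyset\quad\text{and}\quad Y(E_\sigma,U_\sigma)\ne\emptyset .
\end{equation}
Every one-element subset of $\mathcal H$ satisfies \eqref{eq:faces}, because $G$ has no isolated vertices. So there are $|\mathcal H|=4d+2im$ vertices.

Finally, let $\alpha$ be the involution of $\mathcal H$ that exchanges $\{z_s=c\}$ with $\{z_s=-c\}$, and $\{y_a=1\}$ with $\{y_a=2\}$. It preserves admissibility and does not change $E_\sigma$ or $U_\sigma$. By \eqref{eq:basic} and Lemma \ref{lm:facets}, $Z_{\alpha(\sigma)}=-Z_\sigma$. Hence $\alpha$ preserves \eqref{eq:faces}, and it is an automorphism of $\Delta(G,i)$. It sends each vertex to a different vertex of the same color, so it maps no non-empty face to itself.
\end{proof}

\subsection{The number of vertices}

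We need graphs with few vertices, many edges and no short cycles. The following greedy argument is standard and is in the spirit of Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{lm:girth}
For all $i\ge2$ and $n\ge1$, there is a simple graph with $n$ edges and at most $7n^{1-1/i}$ vertices that has no isolated vertex and no cycle of length at most $i$.
\end{lemma}

\begin{proof}
If $n<2^i$, take a path. It has $n+1\le2n\le4n^{1-1/i}$ vertices.

Otherwise let $D=\lfloor n^{1/i}\rfloor$. Then $D\ge2$ and $D\ge\frac23n^{1/i}$. On a set of $\lceil2n/D\rceil+2D^{i-1}$ vertices, take an edge-maximal graph with maximum degree at most $D$ and no cycle of length at most $i$. By maximality, any two vertices of degree less than $D$ are at distance at most $i-1$. So there are at most $1+D+\dots+D^{i-1}\le2D^{i-1}$ such vertices. At least $2n/D$ vertices therefore have degree $D$, and there are at least $n$ edges. Keep $n$ of them and delete the isolated vertices. Since $D^{i-1}\le n/D$, the number of vertices is at most $4n/D+1\le7n^{1-1/i}$.
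\end{proof}

For the lower bound we refine the argument of Klee and Novik \cite[Proposition 6.1]{KN2}, who showed that each color class has at least three vertices.

\begin{proposition}\label{prop:lower}
Let $d\ge3$, and let $\Delta$ be a cs and balanced triangulation of a closed connected $(d-1)$-manifold that does not have the homology of a sphere. Then each color class of $\Delta$ has at least four vertices.
\end{proposition}

\begin{proof}
Every $(d-2)$-face lies in exactly two facets, so each class has at least two vertices. If a class had exactly two, then $\Delta$ would be the suspension of the link of one of them, and would have the homology of a sphere. Suppose now that $|V_k|=3$ for some color $k$.

Any two facets of $\Delta$ are joined by a sequence of facets in which consecutive ones share a $(d-2)$-face. Hence the partition into color classes is unique, and the involution $\alpha$ permutes the classes. Since $\alpha$ fixes no vertex and $|V_k|$ is odd, $\alpha(V_k)=V_l$ for some $l\ne k$.

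No pair $\{v,\alpha(v)\}$ is an edge, as this edge would be mapped to itself. Thus the graph induced on $V_k\cup V_l$ is contained in $K_{3,3}$ minus a perfect matching, which is a $6$-cycle $C$. The link of each face with color set $[d]\setminus\{k,l\}$ is a cycle in this graph, so it equals $C$. Therefore $\Delta=C*\Gamma$, where $\Gamma$ is the link of any edge of $C$. As $\Gamma$ has the homology of a sphere, so does $\Delta$. This is a contradiction.
\end{proof}

Recall that $\mu(i,d)$ is the least number of vertices in a cs and balanced triangulation of $\Sp^i\times\Sp^{d-i-1}$.

\begin{theorem}\label{thm:main}
For all $2\le i\le d-2$,
\[
4d\le\mu(i,d)\le4d+14\,i\,d^{1-1/i},
\]
and there is a cs and balanced combinatorial triangulation that satisfies the upper bound. In particular, for $d\ge16$ and $2\le i\le\log d/\log\log d$,
\[
4d\le\mu(i,d)\le\Big(4+\frac{14}{\log\log d}\Big)d .
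\]
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound, apply Theorem \ref{thm:construction} to a graph from Lemma \ref{lm:girth} with $n=d-i-1$ edges. If $i\le\log d/\log\log d$, then $d^{1/i}\ge\log d$, and so $i\,d^{-1/i}\le1/\log\log d$.
\end{proof}

Together with the $3d$ bound of \cite{KN2}, this gives the following when no symmetry is required.

\begin{corollary}\label{cor:balanced}
For $2\le i\le\log d/\log\log d$, the least number of vertices in a balanced triangulation of $\Sp^i\times\Sp^{d-i-1}$ lies between $3d$ and $(4+o(1))d$.
\end{corollary}

\begin{remark}
Denser graphs improve the error term. For instance, a subgraph of a complete bipartite graph with $\lceil\sqrt d\,\rceil$ vertices on each side gives $\mu(3,d)\le4d+12\lceil\sqrt d\,\rceil$.
\end{remark}

\begin{remark}
Lemma \ref{lm:forest} fails for cycles. If $E'$ and $U$ are the edges and vertices of a cycle, then $Y(E',U)$ consists of two points, one for each cyclic orientation. Moreover, a graph on $m$ vertices with average degree at least $3$ has a cycle of length $O(\log m)$. So when $i\le d/2$ and $i/\log d\to\infty$, every graph allowed in Theorem \ref{thm:construction} has at least $2n/3$ vertices, and the theorem does not give a bound linear in $d$.
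\end{remark}

We leave the following questions open.

\begin{problem}
Fix $i$. Does $\Sp^i\times\Sp^{d-i-1}$ have a balanced triangulation with $(3+o(1))d$ vertices? By Proposition \ref{prop:lower}, for large $d$ it could not be centrally symmetric.
\end{problem}

\begin{problem}
Is $\mu(i,d)=O(d)$ uniformly in $i$? For which pairs $(i,d)$ is $\mu(i,d)=4d$?
\end{problem}

\end{document}
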